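\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{corollary}[theorem]{Corollary}

\title[Optimal Reductions, Few Leaves, and a Dichotomy]{Burning a Graph: Optimal Reductions, Few Leaves, and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bonato, Janssen and Roshanbin proved that graph burning is \textbf{NP}-complete for trees of maximum degree three, spider graphs and path-forests, and solvable in time $n^{O(t)}$ for spider graphs and path-forests with $t$ arms or components. We sharpen both results. A $3$-SAT formula with $m$ clauses reduces to a graph of each of the three types with $m^{2+o(1)}$ nodes and $m^{1+o(1)}$ leaves. Unless $\mathbf{P}=\mathbf{NP}$, the exponent $1$ is optimal for all three types, and the exponent $2$ is optimal for spider graphs and path-forests. We find the burning number of any forest with $n$ nodes and $t$ leaves in time $2^{O(\min\{t,\sqrt n\})}n^{O(1)}$. Finally, on the connected graphs of a class closed under topological minors, the problem is \textbf{NP}-complete if the class contains all spider graphs or all combs, and is polynomially solvable otherwise.
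\end{abstract}
\maketitle

\section{Introduction}

Imagine that a message has to reach every member of a social network. Each day you may tell one new person, while everyone who already knows tells their friends. How much computation is needed to find the fastest schedule, and which features of the network make this difficult? \emph{Graph burning} \cite{howto} gives these questions a precise form.

The process takes place in rounds on a finite simple graph $G$, whose nodes are initially unburned. In each round the fire spreads from the burned nodes to their neighbours, and one more node is set alight. The \emph{burning number} $b(G)$ is the least number of rounds in which all of $G$ can be burned. We study the following problem.

\medskip
\noindent{\bf Problem: Graph Burning}

\noindent{\bf Instance:} A graph $G$ with $n$ nodes and a positive integer $k\le n$.

\noindent{\bf Question:} Can $G$ be burned in at most $k$ rounds?
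\medskip

Bonato, Janssen and Roshanbin \cite{hard} (see also \cite{bessy}) reduced Distinct $3$-Partition to this problem. They obtained \textbf{NP}-completeness for trees of maximum degree three, spider graphs and path-forests. They also gave $n^{O(t)}$ algorithms for spider graphs with $t$ arms and path-forests with $t$ components. Hardness has since been extended to caterpillars of maximum degree three \cite{hiller,liu}, connected proper interval graphs \cite{antony1} and connected cubic graphs \cite{antony2}.

On the positive side, the problem is polynomially solvable for bounded diameter \cite{kmz}, and fixed-parameter tractable for several structural parameters, including treedepth \cite{ko}. On trees it can be solved in time $2^{O(k)}n^{O(1)}$ \cite{ashok}, and hence in time $2^{O(\sqrt n)}$. This leaves three natural questions. How small can the hard instances be? Must the degree of the polynomial grow with $t$? Are there further sources of hardness?

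The plan of the paper is the following. In Sections 2 and 3 we reduce a $3$-SAT formula with $m$ clauses to a tree of maximum degree three with $O(m^2)$ nodes and $O(m)$ leaves, and to a spider graph or path-forest with $m^{2+o(1)}$ nodes and $m^{1+o(1)}$ leaves. In Section 4 we find the burning number of every forest with $t$ leaves in time $2^{O(\min\{t,\sqrt n\})}n^{O(1)}$, and prove fixed-parameter tractability in the max leaf number for all connected graphs. In Section 5 we give reductions in the opposite direction. They show that burning a spider graph or path-forest of order $n$ is equivalent to $3$-SAT with $n^{1/2+o(1)}$ clauses. In Section 6 we show that spider graphs, combs and path-forests are the only sources of hardness in classes closed under topological minors.

We do not assume the Exponential Time Hypothesis, in view of the subexponential algorithms reported in 2026 (see \cite{after}). Our hardness results are explicit reductions, so they hold whatever the true complexity of $3$-SAT may be.

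\subsection{Preliminaries}
Logarithms are to base two. A \emph{leaf} is a node of degree at most one, and a \emph{branch node} has degree at least three. A \emph{path-forest} is a forest with no branch node. A \emph{spider graph} is a tree with exactly one branch node, its \emph{head}, and $SP(s,r)$ is the spider graph with $s$ arms of length $r$. The \emph{comb with $h$ teeth} is a path of order $h$ with a new leaf attached to each node. We write $O_k=\{1,3,\ldots,2k-1\}$; this set has sum $k^2$.

The \emph{ball} with centre $x$ and radius $r$ is $N_r[x]=\{v:d(v,x)\le r\}$. A \emph{$k$-cover} of $G$ is a family of balls with distinct radii in $\{0,\ldots,k-1\}$ whose union is $V(G)$. We use the following known facts.

\begin{theorem}\label{facts}
\leavevmode
\begin{enumerate}
\item[(i)] \cite{howto,hard} We have $b(G)\le k$ if and only if $G$ has a $k$-cover.
\item[(ii)] \cite{howto} If $G$ is connected of order $n$, then $b(G)\le 2\lceil\sqrt n\rceil-1$.
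\item[(iii)] \cite{meir} A tree of order $n>h$ can be covered by at most $n/(h+1)$ balls of radius $h$.
\end{enumerate}
\end{theorem}

In particular, a path-forest with components of orders $l_1,\ldots,l_s$ has a $k$-cover if and only if $O_k$ has disjoint subsets with sums at least $l_1,\ldots,l_s$.

Given a $k$-cover, assign each node $v$ to the ball $N_r[x]$ that maximizes $r-d(v,x)$, preferring the larger radius in a tie. We call the non-empty classes \emph{cells}. Each cell lies in its ball.

\begin{lemma}\label{cells}
A cell contains every shortest path from one of its nodes to the centre of its ball. If $N_r[x]$ and $N_{r'}[x']$ both have cells, then $|r-r'|\le d(x,x')$.
\end{lemma}

\begin{proof}
A step from $v$ towards $x$ increases $r-d(v,x)$ by one, and increases the corresponding quantity for any other ball by at most one. This gives the first claim. In particular $x$ lies in its own cell, so $r\ge r'-d(x,x')$. The second claim follows by symmetry.
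\end{proof}

\section{Burning Trees with Maximum Degree Three}

Both of our hardness proofs pass through an exact version of the constraint graph problem of Hearn and Demaine \cite{hearn}. In this section and the next, $D=10$.

\medskip
\noindent{\bf Problem: Exact Orientation}

\noindent{\bf Instance:} A graph $H$ with degrees between $2$ and $D$, together with edge weights $w(e)$ and node demands $\delta(v)$ in $\{1,\ldots,D\}$ such that $\sum_e w(e)=\sum_v\delta(v)$.

\noindent{\bf Question:} Can $H$ be oriented so that the edges entering each node $v$ have total weight exactly $\delta(v)$?
\medskip

We call such an orientation \emph{exact}.

\begin{lemma}\label{orient}
A $3$-SAT formula with $m$ clauses can be transformed in polynomial time into an equivalent instance of Exact Orientation with $O(m)$ edges.
\end{lemma}

\begin{proof}
Replace the occurrences of each variable by new variables joined in a cycle of implications, and then pad each clause to three literals by repetition. Each variable now occurs at most nine times. As in the standard reduction to one-in-three satisfiability (see \cite{schaefer}), replace each clause $x\vee y\vee z$ by the triples
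$$(\bar x,a,b),\qquad (b,y,c),\qquad (c,d,\bar z),$$
where $a,b,c,d$ are new. These four variables can be set so that each triple has exactly one true literal if and only if $x\vee y\vee z$ holds.

For a variable $u$ with $q$ occurrences in the triples, create nodes $u$ and $\bar u$ of demand $q$, joined by an edge of weight $q$. For each triple $C$, create nodes $C$ and $C'$ of demands $1$ and $2$. For each literal $\lambda$ of $C$, add edges $\lambda C$ and $\bar\lambda C'$ of weight one. The total weight and the total demand are both nine times the number of triples.

Regard the head of the edge $u\bar u$ as the true literal. The demands of $u$ and $\bar u$ are met precisely when all other edges at the true literal leave it, and all other edges at the false literal enter it. Then $C$ receives one unit for each of its true literals, and $C'$ receives one for each false literal of $C$. The equivalence follows.
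\end{proof}

As in \cite{hard}, our tree is built around a path of order $k^2$, which the balls must cover without waste. We use pendant paths to specify where one ball may end and the next begin.

\begin{theorem}\label{tree}
There is a constant $c$ with the following property. Given a $3$-SAT formula $\varphi$ with $m$ clauses and any integer $k\ge cm$, we can construct, in time polynomial in $k$, a tree $T$ of maximum degree three with at most $cm$ leaves and with order between $k^2$ and $2k^2$, such that $b(T)\le k$ if and only if $\varphi$ is satisfiable.
\end{theorem}

\begin{proof}
Let $H$ be given by Lemma~\ref{orient}, and number its edges $1,\ldots,M$. Put $K=k-5D(M+1)$. If $c$ is large enough, then $K\ge k/2$. The \emph{two radii of an edge} $e$ are
$$\rho_e=K+5De\qquad\text{and}\qquad \rho_e+2w(e).$$
The other integers in $[K,k-1]$ are \emph{spare}. Note that $k-1$ is spare.

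Form a path $P$ by joining the following segments from left to right:
\begin{enumerate}
\item for each node $v$ of $H$, a segment of order $\sum_{e\ni v}(2\rho_e+1)+4\delta(v)$;
\item for each spare $r$, in increasing order, a segment of order $2r+1$;
\item a final segment of order $K^2$.
\end{enumerate}
The total demand equals the total weight, so $P$ has order $k^2$.

We divide all but the final segment into \emph{blocks}. Each spare segment is one block. If $e_1,\ldots,e_p$ are the edges at $v$, put $S_j=\sum_{i\le j}(2\rho_{e_i}+1)$, and divide the segment of $v$ after each of the positions
$$S_j+4s\qquad (1\le j<p,\quad 0\le s\le\delta(v)).$$
This gives $p$ blocks of order greater than $2K\ge k$, separated by blocks of order four. We call these $p$ blocks, and also the spare blocks, \emph{long}.

A block of order $L$ has one or two middle nodes. Attach to each of them a pendant path of length $\lfloor (L-1)/2\rfloor$, and call the resulting tree $T$. There are $O(M)$ blocks, and a block of order $L$ receives at most $L$ new nodes. Hence $T$ has the required degree, order and number of leaves.

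A ball of radius $r$ contains at most $2r+1$ nodes of $P$, with equality only if its centre is on $P$. Thus, in a $k$-cover all centres lie on $P$, and the balls partition $P$ into subpaths of orders $1,3,\ldots,2k-1$, which we call \emph{tiles}. A pendant path of length $h$ at a node $y$ is covered if and only if the tile containing $y$ extends at least $h$ steps on both sides of $y$. Therefore, $b(T)\le k$ if and only if $P$ has such a tiling in which every block lies within one tile.

Suppose that $H$ has an exact orientation. Give the larger radius of each edge to its head and the smaller to its tail. Tile the segment of $v$ with the radii received from $e_1,\ldots,e_p$, in that order. The $j$-th tile ends at a position $S_j+4s$ with $0\le s\le \delta(v)$, and $s=\delta(v)$ when $j=p$. So no block is split. Each spare segment is one tile, and the radii below $K$ tile the final segment.

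Conversely, consider a tiling that splits no block. The last spare segment has order $2k-1$, so it is a tile. Each tile to its left is a union of blocks. It contains a long block because its order is odd, and only one because its order is less than $2k$. Every segment other than the final one begins and ends with a long block, so no tile meets two segments. In particular, each spare radius is used on its own segment.

The segment of $v$ now consists of $p$ tiles. The $j$-th ends at $S_j+4s_j$, where $0\le s_j\le\delta(v)$, $s_0=0$ and $s_p=\delta(v)$. Its radius is $\rho_{e_j}+2(s_j-s_{j-1})$. This is within $2D$ of $\rho_{e_j}$ and is not spare, so it is one of the two radii of $e_j$. Hence the two radii of each edge are used at its two ends. Orient the edge towards the end that uses the larger one. The weight entering $v$ is then $\sum_j(s_j-s_{j-1})=\delta(v)$.
\end{proof}

\begin{corollary}\label{treecor}
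Let $0<\varepsilon<1/2$. Suppose that Graph Burning, on trees of maximum degree three with $n$ nodes and $t$ leaves, can be solved in time $2^{O(n^{1/2-\varepsilon})}$, or in time $2^{O(t^{1-\varepsilon})}n^{O(1)}$, or in polynomial time when $t\le(\log n)^{1+\varepsilon}$. Then $3$-SAT can be solved in time $2^{O(m^{1-\varepsilon/2})}$.
\end{corollary}

\begin{proof}
In the first two cases take $k=\lceil cm\rceil$. In the third take the least $k\ge cm$ with $(\log k)^{1+\varepsilon}\ge cm$.
\end{proof}

\section{Burning Spider Graphs and Path-Forests}

A path-forest has no pendant paths, so the incidences of $H$ must be enforced by arithmetic alone, using numbers of nearly linear size. We combine the sum of squares device of Behrend \cite{behrend} with Valiant's routing through an intermediate address \cite{valiant}. Related constructions of small numbers with unique sums appear in lower bounds for scheduling \cite{cjz,ctv}.

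A numbering $a$ of the edges of a graph by distinct positive integers is \emph{rigid} if, for every node $v$, the only multiset of edges whose numbers add up to $\sum_{f\ni v}a(f)$ is the set of edges at $v$.

\begin{lemma}\label{rigid}
Let $H$ be a graph of order $N\ge3$ and maximum degree at most $D$. In polynomial time we can find a subdivision $H'$ of $H$, an integer $U\le N2^{O(\sqrt{\log N})}$, and a rigid numbering of $H'$ with values in $[U,2U)$.
\end{lemma}

\begin{proof}
Put $g=\lceil\sqrt{\log N}\rceil$ and $q=\lceil N^{1/g}\rceil$, so that $N\le q^g\le 2^gN$. Identify the nodes of $H$ with distinct vectors in $\{0,\ldots,q-1\}^g$. Each edge $e$ will receive a vector $z$ from this set, and one of $C=2D(g+1)+1$ colours.

Replace $e$ by a path of length $2(g+1)$. For each end $u$ of $e$, name the edges from $u$ to the midpoint $(e,u,0),\ldots,(e,u,g)$. The \emph{address} of $f=(e,u,j)$ is
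$$\lambda(f)=(z_1,\ldots,z_j,u_{j+1},\ldots,u_g).$$
We require $(e,u,j)$ and $(e',u',j)$ to have different addresses whenever $e\ne e'$ have the same colour. This can be arranged greedily. When $e$ is considered, for fixed $u$ and $j$ there are at most $Dq^j$ earlier edges $(e',u',j)$ such that $u'$ agrees with $u$ in the last $g-j$ coordinates. Each excludes a fraction $1/(Cq^j)$ of the choices of vector and colour. The total excluded fraction is at most $2(g+1)D/C<1$.

The \emph{tag} of $f=(e,u,j)$ records the colour of $e$, the index $j$, a bit distinguishing the two ends of $e$, and coordinates $j$ and $j+1$ of $\lambda(f)$ when they exist. An edge of $H'$ is determined by its tag and its address. Identify the tags with integers $\tau(f)\in\{1,\ldots,T\}$, where $T\le 2C(g+1)q^2=2^{O(\sqrt{\log N})}$, and define
$$A(f)=\bigl(1,\ \tau(f),\tau(f)^2,\ldots,\tau(f)^D,\ \lambda_1(f),\ldots,\lambda_g(f),\ \|\lambda(f)\|^2\bigr).$$
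Read $A(f)$ as an integer $a(f)$ in mixed radix, with the first coordinate most significant. Use the radices $2DT^i$ for $\tau^i$, $2Dq$ for each $\lambda_i$, and $2Dgq^2$ for the last coordinate. Their product $U$ is at most $N2^{O(\sqrt{\log N})}$. The numbers $a(f)$ are distinct and lie in $[U,2U)$, and no carry occurs when fewer than $2D$ of them are added.

Let $f_1,\ldots,f_p$ be the edges at a node of $H'$, and consider a multiset of edges with the same sum. This sum is less than $2DU$, so the multiset has fewer than $2D$ members, and the sums of the vectors $A$ agree. By the first coordinate the multiset has $p\le D$ members. By Newton's identities it has the same multiset of tags. So we may list it as $f'_1,\ldots,f'_p$ with $\tau(f'_i)=\tau(f_i)$.

The addresses of $f_1,\ldots,f_p$ are all equal, except possibly in one coordinate that is recorded in all their tags. In that coordinate $f'_i$ agrees with $f_i$. Delete it, if it exists. Let $y$ be the common remaining part of the addresses of the $f_i$, and let $y_i$ be the remaining part of $\lambda(f'_i)$. Then
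$$\sum_i y_i=py\qquad\text{and}\qquad\sum_i\|y_i\|^2=p\|y\|^2,$$
so $\sum_i\|y_i-y\|^2=0$. Thus $f'_i$ has the same tag and address as $f_i$, and $f'_i=f_i$.
\end{proof}

\begin{theorem}\label{paths}
A $3$-SAT formula with $m$ clauses can be transformed in polynomial time into an equivalent instance of Graph Burning on a path-forest with at most $m^22^{O(\sqrt{\log m})}$ nodes and $m2^{O(\sqrt{\log m})}$ leaves. The same holds for spider graphs.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{orient} and~\ref{rigid}. On the path replacing $e$, give every edge weight $w(e)$ and every inner node demand $w(e)$. An exact orientation must direct this path consistently, so $H'$ is an equivalent instance.

Put $K=8D^2$ and $k=KU$. The \emph{two numbers of an edge} $f$ of $H'$ are
$$Ka(f)+1\qquad\text{and}\qquad Ka(f)+1+2w(f).$$
All these numbers are distinct members of $O_k$. Call the other members \emph{spare}. The path-forest $F$ has a component of order $l$ for each spare $l$, and a component $Q_v$ of order $\sum_{f\ni v}(Ka(f)+1)+2\delta(v)$ for each node $v$ of $H'$. It has $k^2$ nodes and at most $k$ components. Thus $b(F)\le k$ if and only if $O_k$ can be distributed among the components so that each receives exactly its order.

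Given an exact orientation, give the larger number of each edge to its head, the smaller to its tail, and each spare number to its own component. This is such a distribution.

Conversely, take any such distribution. We use an exchange from \cite{hard}. If the component of a spare $l$ does not receive $l$, then swap the numbers that it does receive with $l$. This does not disturb a spare component that already has its own number. So we may assume that they all do.

The order of $Q_v$ is less than $2DKU$, so $Q_v$ receives fewer than $2D$ numbers. Their remainders modulo $K$ add up to less than $2D(2D+1)<K$, and also $\deg(v)+2\delta(v)<K$. Comparing quotients on division by $K$ and using rigidity, we see that $Q_v$ receives one number of each edge at $v$, and nothing else. Orient every edge towards the end that receives its larger number. Comparing remainders shows that this orientation is exact.

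For the second statement, form a spider graph $G$ with $k+2$ arms of length $k$, and an arm of length $k+l$ for each component of $F$ of order $l$. It has $O(k^2)$ nodes and $O(k)$ leaves. Deleting the ball of radius $k$ around the head leaves a copy of $F$, so $b(F)\le k$ implies $b(G)\le k+1$.

In a $(k+1)$-cover of $G$, some ball contains the leaves of two arms of length $k$. It must be the ball of radius $k$ around the head. Every other ball, of radius $r<k$, meets at most one component of $F$, in at most $2r+1$ nodes. Hence $b(F)\le k$.
\end{proof}

\section{Algorithms for Burning Graphs with Few Leaves}

In this section we show that only $O(t)$ balls need to be placed with care in a forest with $t$ leaves. For the remaining balls, only their total size matters. We make no attempt to optimize the constants, which are large.

Tan and Teh \cite{tanteh} (see also \cite{tanteh2}) proved that a path-forest of order $k^2$ has burning number $k$ if its components are sufficiently long in terms of their number. We need a linear threshold, and we must allow some radii to be unavailable.

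\begin{lemma}\label{tiling}
Let $p\ge1$ and $k\ge\Lambda=5000p$. Let $X\subseteq O_k$ have at most $p$ elements, and let $l_1,\ldots,l_s\ge\Lambda$ be integers with $s\le p$ and $\sum_{x\in X}x+\sum_il_i\le k^2$. Then $O_k\setminus X$ has disjoint subsets $A_1,\ldots,A_s$ with sums at least $l_1,\ldots,l_s$.
\end{lemma}

\begin{proof}
We may assume that $s\ge1$ and, by increasing $l_1$, that the total is exactly $k^2$. We build the sets $A_i$ gradually. A member of $O_k$ is \emph{used} if it lies in $X$ or in some $A_i$. The \emph{deficit} of $i$ is $l_i$ minus the current sum of $A_i$. The total deficit always equals the sum of the unused numbers. Until the last step, at most $303p$ numbers will be used.

Subject to this bound, any integer $l\ge\Lambda$ is a sum of at most $4l/k+3$ distinct unused numbers, all less than $k$. To see this, subtract unused numbers in $(k/4,k/2)$ as long as the remainder exceeds $k$. The remainder then lies in $[\Lambda/2,k]$. If it is odd, subtract an unused number less than half of it. The remainder is now even and at least $\Lambda/4$, and we write it as the sum of two distinct unused numbers. Each choice is made among at least $\Lambda/16-1>303p$ odd numbers, or disjoint pairs of odd numbers, so it is possible.

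First, reduce the deficit to zero in this way for each $i$ with $l_i<33k$. At most $136p$ numbers are now used. Call the other indices \emph{big}.

The \emph{partner} of $x\in O_k$ is $2k-x$. At most $137p$ unused numbers have a used partner or are their own partner. One at a time, put each of them in a set whose deficit is at least $35k$. There is always such a set, since the total deficit remains at least $k^2-273p\cdot2k\ge35kp$. Afterwards, every big index has deficit at least $33k$, and the unused numbers form pairs with sum $2k$.

Next, treat the big indices in order, omitting the last one. For the current index $i$, choose $l\in[k,3k)$ congruent to its deficit modulo $2k$. Write $l$ as a sum of at most $15$ distinct unused numbers less than $k$. Put these in $A_i$, and put their partners in the set of the next big index. Altogether this uses at most $30p$ more numbers, and lowers each deficit by at most $3k+30k$.

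All deficits are now non-negative. All but that of the last big index are divisible by $2k$. So is that one, because the unused numbers still form pairs with sum $2k$. As the last step, distribute these pairs to make every deficit zero.
\end{proof}

For a graph $G$, let $B$ consist of the branch nodes, together with one node from each component that is a cycle. We call $G$ \emph{$t$-thin} if $|B|\le t$ and the path-forest $G-B$ has at most $2t$ components. A forest with $t$ leaves is $t$-thin. Indeed, it has at most $t$ branch nodes, so suppressing its nodes of degree two leaves a forest with at most $2t$ nodes. Each component of $G-B$ corresponds to a different edge or isolated node of that forest.

From now on, put $p=20000t$ and $\Lambda=5000p$. If $k<\Lambda$, then a \emph{certificate} is simply a $k$-cover. If $k\ge\Lambda$, then a certificate consists of at most $p$ balls with distinct radii $r_i<k$, and at most $p$ \emph{long paths} $P_j$ in $G-B$, each of order at least $\Lambda$, which together cover $G$ and satisfy
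\begin{equation}\label{cost}
\sum_i(2r_i+1)+\sum_j|V(P_j)|\le k^2.
\end{equation}
In either case a certificate has $O(t)$ members.

\begin{lemma}\label{cert}
A $t$-thin graph $G$ satisfies $b(G)\le k$ if and only if it has a certificate. In that case there are a certificate and a partition of $V(G)$ into connected parts that lie in distinct members of the certificate.
\end{lemma}

\begin{proof}
For $k<\Lambda$, use Lemma~\ref{cells}. Let $k\ge\Lambda$. Given a certificate, Lemma~\ref{tiling} with $X=\{2r_i+1\}$ shows that the other radii can cover the long paths. Hence $b(G)\le k$.

Conversely, take the cells of a $k$-cover, and keep the at most $t$ balls whose cells meet $B$. These cells are connected, so they enter a component of $G-B$ only through its ends. Deleting them therefore leaves at most $2t$ paths. Each of these paths is a union of cells. By Lemma~\ref{cells}, its order is at most the sum of $2r+1$ over their radii $r$. Keep the paths of order at least $\Lambda$ as long paths.

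Cover each of the other paths afresh, starting at one end. Use its own radii in turn on consecutive intervals of $2r+1$ nodes, shorten the last interval if necessary, and stop when the path is exhausted. Keep a ball of the corresponding radius for each interval. With at most $2t$ exceptions, the intervals have distinct odd orders, whose sum is at most $2t\Lambda$. Since $j$ distinct positive odd numbers have sum at least $j^2$, we have kept at most
$$t+2t+\sqrt{2t\Lambda}\le p$$
balls. Inequality \eqref{cost} holds because the radii belonging to the long paths have not been kept. The kept cells, the intervals and the long paths form the required partition.
\end{proof}

We find certificates by dynamic programming over subsets (compare \cite{ashok}). Suppose that we have a polynomially long list of node sets, called \emph{labels}. Each has an integer cost between $0$ and $2n$, and either has one of $c$ colours or is uncoloured. A \emph{colourful partition} divides the nodes into connected parts, and gives each part a label containing it, with no colour used twice. Its cost is the sum over the parts of the costs of their labels.

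\begin{lemma}\label{dp}
In a forest, a cheapest colourful partition, if one exists, can be found in time $3^cn^{O(1)}$.
\end{lemma}

\begin{proof}
Add a root adjacent to one node of each component, and an uncoloured label of cost zero containing only the root. Consider the tree formed by a node $v$ and the subtrees of its first $j$ children. For each label $L\ni v$ and colour set $S$, store the least cost of a partition of this tree in which the part of $v$ has label $L$ and the other parts use exactly the colours in $S$, once each. The cost and colour of $L$ are not yet counted.

When the next child $u$ is added, either $u$ joins the part of $v$, which requires equal labels, or the part of $u$ is closed and its cost and colour are counted. In both cases we combine entries whose counted colours are disjoint. There are $3^c$ pairs of disjoint colour sets.
\end{proof}

The next lemma deals with forests that have many components. A similar treatment of small components appears in \cite{ko}.

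\begin{lemma}\label{small}
Let $F$ be a forest of order $n$, let $h=\lceil\sqrt n\rceil$ and $k\ge2h$, and put $R=\{0,\ldots,h-1\}\cup\{k-h,\ldots,k-1\}$. Then $b(F)\le k$ if and only if, after deleting at most $k-2h$ components of order at most $h$, the rest can be covered by balls with distinct radii in $R$.
\end{lemma}

\begin{proof}
The $k-2h$ radii outside $R$ can cover the deleted components, which proves sufficiency.

Conversely, take a $k$-cover, and call a ball big if its radius is at least $h$. By Theorem~\ref{facts}(iii), after moving and discarding balls, each component of order $n'>h$ contains at most $n'/(h+1)$ big balls. So at most $h$ big balls lie in such components. Reassign the radii $h,\ldots,k-1$ so that these balls receive the largest ones, in their original order. None of them shrinks, and every other big ball still covers its whole component. Now delete the components that contain a ball with radius outside $R$.
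\end{proof}

We also use colour-coding \cite{ayz}, in the following form \cite{nss}. In time $2^{O(p)}k^{O(1)}$ one can construct a family $\mathcal H$ of maps from $\{0,\ldots,k-1\}$ to $\{1,\ldots,p\}$ such that every set of size at most $p$ is mapped injectively by some member of $\mathcal H$.

\begin{algorithm}\label{alg}
The input is a forest $F$ with $n$ nodes and $t$ leaves, and an integer $k\le n$. Let $h=\lceil\sqrt n\rceil$. Perform the first stage that applies, using Lemma~\ref{dp}.

\medskip
{\bf Stage 1.} If $k<2h$ and $t>h$, or if $k<\Lambda$ and $t\le h$, then list all balls of radius less than $k$, coloured by radius and with cost zero. Accept if a colourful partition exists.

\medskip
{\bf Stage 2.} If $t>h$, then list the balls with radii in the set $R$ of Lemma~\ref{small}, coloured by radius and with cost zero. Also list the components of order at most $h$, uncoloured and with cost one. Accept if a colourful partition has cost at most $k-2h$.

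\medskip
{\bf Stage 3.} For each $\chi\in\mathcal H$, list every ball of radius $r<k$, with colour $\chi(r)$ and cost $2r+1$. Also list every path of order at least $\Lambda$ in $F-B$, once in each of $p$ further colours, with its order as its cost. Accept if, for some $\chi$, a colourful partition has cost at most $k^2$.
\end{algorithm}

\begin{theorem}\label{fpt}
The burning number of a forest with $n$ nodes and $t$ leaves can be found in time $2^{O(\min\{t,\sqrt n\})}n^{O(1)}$. In particular, it can be found in polynomial time when $t=O(\log n)$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg} for each $k\le n$. Its three stages are correct by Lemmas~\ref{cells}, \ref{small} and~\ref{cert}; in Stage 3, note that distinct colours force distinct radii. If $t>h$, then at most $2h$ colours are used. If $t\le h$, then $O(t)$ colours and $2^{O(t)}n^{O(1)}$ lists are used.
\end{proof}

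By Corollary~\ref{treecor}, none of the powers of $t$, $n$ and $\log n$ in these bounds can be improved unless $3$-SAT has a $2^{O(m^{1-\varepsilon})}$ algorithm for some $\varepsilon>0$.

A certificate can be checked without inspecting every node. \emph{Mark} the nodes of $B$, the ends of the components of $G-B$, the centres of the balls, and the ends of the long paths. The marked nodes divide the edges of $G$ into paths with unmarked interiors, which we call \emph{links}. Let $f(v)$ be the maximum of $r-d(v,x)$ over the balls $N_r[x]$. Then the balls and long paths cover $G$ if and only if
\begin{equation}\label{check}
f(v)\ge0\qquad\text{and}\qquad \max\{f(u),0\}+\max\{f(u'),0\}\ge\ell-1
\end{equation}
for every marked node $v$ outside the long paths, and for every link, with ends $u,u'$ and length $\ell$, that is not contained in a long path.

The \emph{max leaf number} of a connected graph is the largest number of leaves in one of its spanning trees.

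\begin{corollary}
Graph Burning is fixed-parameter tractable in $t$ on $t$-thin graphs, and in the max leaf number on connected graphs.
\end{corollary}

\begin{proof}
Guess the number of members of a certificate, which marked nodes coincide, and how they are ordered along the components of $G-B$. The number of guesses is bounded in terms of $t$. Take the radii and the link lengths as integer unknowns. A distance between marked nodes is the minimum of boundedly many sums of link lengths. Hence conditions \eqref{cost} and \eqref{check}, the conditions on the radii, and the prescribed lengths of the components of $G-B$ form a Boolean combination of boundedly many linear inequalities. Integer programming is fixed-parameter tractable in the number of variables \cite{lenstra}, so the first claim follows.

Suppose that $G$ has max leaf number $\ell$. Any family of disjoint stars extends to a spanning tree. So $G$ has maximum degree at most $\ell$, and has at most $\ell$ branch nodes at pairwise distance at least three. Hence it has at most $\ell(\ell^2+1)$ branch nodes, and is $O(\ell^4)$-thin.
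\end{proof}

\section{Reducing Burning to Satisfiability}

We now prove converses to Theorems~\ref{tree} and~\ref{paths}. We use the following form of the Cook--Levin theorem \cite{gs,robson}. For a fixed nondeterministic random access machine with logarithmic cost, acceptance of a given input within time $T$ can be expressed by a $3$-SAT formula with $T(\log T)^{O(1)}$ clauses, constructible in time polynomial in $T$.

\begin{theorem}\label{converse}
Graph Burning on a forest with $n$ nodes and $t$ leaves reduces in polynomial time to $3$-SAT with $t(\log n)^{O(1)}$ clauses. For spider graphs and path-forests, $\sqrt n(\log n)^{O(1)}$ clauses also suffice.
\end{theorem}

\begin{proof}
Suppress the nodes of degree two and record the edge lengths. This describes the forest by $O(t)$ numbers of $O(\log n)$ bits. A certificate has a description of the same size, which the machine guesses.

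By sorting, the machine checks that the radii are distinct, builds the weighted forest of links, and finds the marked nodes and links that lie in long paths. It computes $f$ at all marked nodes by one pass towards the roots and one pass away from them. It then checks \eqref{cost}, \eqref{check}, and the bounds on the radii and on the orders of the long paths. This takes time $t(\log n)^{O(1)}$, which proves the first claim.

For a spider graph, we may assume that $k<2\lceil\sqrt n\rceil$, by Theorem~\ref{facts}(ii). If there are more than $k+1$ arms, then keep only the $k+1$ longest. This preserves the answer. In one direction, centres on deleted arms can be moved to the head. In the other, some kept arm contains no centre, and the ball covering its leaf also covers every deleted arm. Now $t=O(\sqrt n)$.

For a path-forest, let $h=\lceil\sqrt n\rceil$. If $k<2h$, then either there are more than $k$ components and the answer is no, or $t\le4h$. If $k\ge2h$, apply Lemma~\ref{small}. Among the components of order at most $h$, it is best to delete the $k-2h$ longest, or all of them if there are fewer. If more than $2h$ components remain, then the answer is no. Otherwise, the machine guesses at most $2h$ balls with distinct radii in $R$, and checks \eqref{check} as before.
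\end{proof}

\begin{corollary}\label{optimal}
Let $\varepsilon>0$ and $0<\alpha\le1$.
\begin{enumerate}
\item[(i)] Unless $\mathbf P=\mathbf{NP}$, no polynomial time many-one reduction from $3$-SAT to Graph Burning maps formulas with $m$ clauses to forests with $O(m^{1-\varepsilon})$ leaves, or to spider graphs or path-forests of order $O(m^{2-\varepsilon})$.
\item[(ii)] Graph Burning on spider graphs can be solved in time $2^{n^{\alpha/2+o(1)}}$ if and only if $3$-SAT can be solved in time $2^{m^{\alpha+o(1)}}$. The same holds for path-forests.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the order of the forest is polynomial in $m$. Composing the reduction with Theorem~\ref{converse} therefore replaces every sufficiently large formula by an equivalent one with at most half as many clauses. Repeating this decides $3$-SAT in polynomial time. Part (ii) follows from Theorems~\ref{paths} and~\ref{converse}.
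\end{proof}

Some gaps remain. For arbitrary trees, we know that the order $O(m^2)$ in Theorem~\ref{tree} has the optimal exponent only under a stronger assumption than $\mathbf P\ne\mathbf{NP}$: by Theorem~\ref{fpt}, order $O(m^{2-\varepsilon})$ would give a $2^{O(m^{1-\varepsilon/2})}$ algorithm for $3$-SAT. We also do not know whether the factor $2^{O(\sqrt{\log m})}$ in Theorem~\ref{paths} is needed, or whether the burning number of a forest can be found in time $2^{o(\sqrt n)}$.

\section{Burning Graphs with No Large Spider or Comb}

A graph $H$ is a \emph{topological minor} of $G$ if some subgraph of $G$ is a subdivision of $H$. In this final section we settle the complexity of Graph Burning on every class closed under topological minors, and so on every minor-closed class. We begin with a structural lemma.

\begin{lemma}\label{structure}
Let $h\ge3$, and let $G$ be a connected graph that has neither $SP(h,h)$ nor the comb with $h$ teeth as a topological minor. Let $Z$ be a maximal set of branch nodes at pairwise distance greater than $2h$, or any single node if $G$ has no branch node. Let $W$ be the set of nodes within distance $3h$ of $Z$. Then $|Z|\le c=h^{h+1}+1$, every branch node lies in $W$, and $G-W$ is a path-forest with at most $q=ch^{2h+1}$ components.
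\end{lemma}

\begin{proof}
To bound $|Z|$, we may assume that $Z$ consists of branch nodes. The edges at these nodes form disjoint stars. Extend them to a spanning tree $T$, and choose a root. As there is no subdivided comb with $h$ teeth, every path of $T$ has at most $h-1$ branch nodes of $T$ in its interior.

Call a node \emph{deep} if it is the root or has a descendant $h$ levels below it. The deep nodes form a subtree $T'$. Each has fewer than $h$ deep children, as otherwise it is the head of a copy of $SP(h,h)$. Hence $T'$ has at most $h^h$ childless nodes. Let $A$ consist of these nodes, the root, and the deep branch nodes of $T$. Then $|A|\le 1+h\cdot h^h=c$.

If a branch node of $T$ is not deep, then its nearest deep ancestor is within distance $h$. That ancestor has a child that is not deep, and so it lies in $A$. Thus every node of $Z$ is within distance $h$ of a node of $A$, and no node of $A$ serves two nodes of $Z$. Hence $|Z|\le c$.

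By maximality, every branch node of $G$ is within distance $2h$ of $Z$. Since $G$ is connected, $G-W$ is a path-forest, and each of its components contains a node at distance exactly $3h+1$ from $Z$. Take a breadth-first forest rooted at $Z$, and keep only the paths from the roots to the nodes of depth $3h+1$. A node of depth at most $2h$ has fewer than $h$ children in what remains, because there is no $SP(h,h)$. A deeper node has at most one child. So there are at most $ch^{2h+1}$ nodes of depth $3h+1$.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $\mathcal C$ be a class of graphs closed under topological minors.
\begin{enumerate}
\item[(i)] On the connected graphs in $\mathcal C$, Graph Burning is \textbf{NP}-complete if $\mathcal C$ contains all spider graphs or all combs, and is solvable in polynomial time otherwise.
\item[(ii)] On all graphs in $\mathcal C$, Graph Burning is \textbf{NP}-complete if $\mathcal C$ contains all path-forests, and is solvable in polynomial time otherwise.
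\end{enumerate}
\end{theorem}

\begin{proof}
Hardness for spider graphs and path-forests is the result of \cite{hard}, or Theorem~\ref{paths}. If $\mathcal C$ contains all combs, then it contains all caterpillars of maximum degree three, for which the problem is \textbf{NP}-complete \cite{hiller,liu}.

For the algorithm in (i), choose $h\ge3$ so that $\mathcal C$ contains neither $SP(h,h)$ nor the comb with $h$ teeth. Given a connected $G\in\mathcal C$, compute $Z$ and $W$ as in Lemma~\ref{structure}.

Consider the cells of a $k$-cover. At most $2q$ edges leave $W$, so at most $2q$ cells meet both $W$ and its complement. A cell contained in $W$ has its centre within distance $3h$ of some $z\in Z$. By Lemma~\ref{cells}, the radii of the cells associated with one $z$ differ by at most $6h$. These radii are distinct, so at most
$$s=2q+c(6h+1)$$
cells meet $W$. Deleting these cells leaves at most one subpath of each component of $G-W$. The order of each subpath is at most the sum of $2r+1$ over the radii $r$ of its cells.

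The algorithm tries every family of at most $s$ balls with distinct radii less than $k$, together with one possibly empty subpath of each component of $G-W$. If they cover $G$, it tests whether the unused members of $O_k$ can be distributed among the subpaths so that each receives at least its order. This is done by processing the numbers one at a time and recording the attainable vectors of remaining orders, of which there are at most $(n+1)^q$. A successful test gives a $k$-cover, and the previous paragraph shows that some test succeeds whenever a $k$-cover exists. As $s$ and $q$ are constants, the running time is polynomial.

For the algorithm in (ii), note that $\mathcal C$ omits some path, so all components of graphs in $\mathcal C$ have diameter at most a constant $h$. Try all placements of the balls of radius less than $\min\{h,k\}$. Every other ball covers exactly one whole component. Hence $b(G)\le k$ if and only if some placement leaves at most $\max\{k-h,0\}$ components incompletely covered.
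\end{proof}

\end{document}
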